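# Gaussian approximation under adaptive queries and applications to neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random function is observed with unit Gaussian noise at $N$ points, each chosen after seeing the previous answers. We prove that a normalized sum of $n$ i.i.d. random fields cannot be distinguished from its Gaussian limit when $N=o(n^{1/2})$, or when $N=o(n^{2/3})$ if the summands are symmetric. Both thresholds are sharp, and the index set and the covariance are arbitrary. We then determine how many queries reveal that a random tanh network with high-dimensional input has finite width $n$. The answer is $n^{2/3+o(1)}$ with one hidden layer and $n^{1/2+o(1)}$ with two or more. At every fixed depth, points chosen in advance require at least order $n^{2/3}$ queries.

## 1 Introduction and statement of the main results

### 1.1 Overview

The purpose of this paper is to measure the accuracy of a Gaussian limit when the points of evaluation are selected sequentially. Quantitative central limit theorems usually concern points that are fixed beforehand. In bandit problems, active learning and black-box testing, each point depends on the values already seen, and it may be steered to where the approximation is worst. Our abstract estimate, Theorem 2, covers all such procedures.

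Our main application is to random neural networks, which converge to Gaussian fields as their width grows [Nea96, Han23]. We ask how many evaluations it takes to notice that the width is finite. To our knowledge this number has not been determined before. The next statement summarizes Theorems 3 and 4.

**Theorem 1 (Informal version of Theorems 3 and 4).** *Consider a random tanh network without biases, with $L$ hidden layers of width $n$ and inputs in the unit ball of $\mathbb R^d$, $d\ge n$. The number of noisy adaptive queries needed to distinguish it from its Gaussian limit is*
$$n^{2/3+o(1)}\ \text{ if } L=1,\qquad n^{1/2+o(1)}\ \text{ if } L\ge2 .$$
*Without adaptivity, $o(n^{2/3})$ queries are insufficient for every $L$.*

All fields below are real-valued, indexed by a measurable space $\mathcal X$, and jointly measurable.

**Definition 1 (Query distances).** A *strategy* with $N$ queries is a family of measurable maps $x_t=x_t(y_1,\dots,y_{t-1})\in\mathcal X$, $t\le N$. Run on a field $F$, it produces the *transcript* $y^F=(y_1,\dots,y_N)$, where
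$$y_t=F(x_t)+\zeta_t$$
and the $\zeta_t$ are i.i.d. standard normal and independent of $F$. We set
$$d_N(F,G):=\sup_{\text{strategies}}d_{TV}(y^F,y^G).$$
We write $d_N^{\rm na}(F,G)$ for the supremum over *non-adaptive* strategies, in which the maps $x_t$ are constant.

By conditioning, these distances do not increase if randomized strategies are allowed, or if the same independent field is added to $F$ and to $G$.

### 1.2 Main abstract bound

Let $\xi_1,\xi_2,\dots$ be independent copies of a centered field $\xi$. Put $S_n=n^{-1/2}\sum_{i\le n}\xi_i$, and let $G$ be the centered Gaussian field with the covariance of $\xi$.

**Theorem 2.** *Let $k\ge3$. Assume that $\sup_x\|\xi(x)\|_{4k-4}\le B$, and that $\xi$ and $G$ have the same mixed moments of all orders less than $k$. Then*
$$d_N(S_n,G)\le C_k\,\frac{(B^2N)^{(k-1)/2}}{n^{(k-2)/2}},$$
*where $C_k$ depends only on $k$.*

The matching condition always holds for $k=3$, which gives the rate $N/\sqrt n$. It holds for $k=4$ when $\xi$ and $-\xi$ have the same law, which gives $N^{3/2}/n$. Neither threshold can be improved.

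**Proposition 1.** *Let $k\in\{3,4\}$ and $N^{k-1}/n^{k-2}\to\infty$. There are fields $\xi$, depending on $n$ and satisfying the assumptions of Theorem 2 with an absolute constant $B$, for which $d_N(S_n,G)\to1$.*

**Remark 1.** Theorem 2 involves no entropy condition. For example, the empirical process indexed by any measurable family of functions bounded by $1$ is within $CN/\sqrt n$ of the corresponding Brownian bridge. A normalized sum of $n$ random Fourier features with uniform phases is within $CN^{3/2}/n$ of its Gaussian limit. For noise of variance $\tau^2$, replace $B$ by $B/\tau$.

### 1.3 Neural networks and their random kernels

**Definition 2.** Fix $L\ge1$, $C_b\ge0$, $C_W>0$ and an activation $\sigma$. For $x\in\mathbb R^d$, set
$$z^{(1)}(x)=b^{(1)}+\sqrt{C_W}\,W^{(1)}x,\qquad z^{(\ell+1)}(x)=b^{(\ell+1)}+\sqrt{C_W/n}\;W^{(\ell+1)}\sigma(z^{(\ell)}(x)).$$
Here $z^{(1)},\dots,z^{(L)}$ take values in $\mathbb R^n$, and the output $f:=z^{(L+1)}$ is scalar. All parameters are independent, with $\mathcal N(0,1)$ weights and $\mathcal N(0,C_b)$ biases. The usual factor $d^{-1/2}$ is absorbed into $x$.

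Given the earlier layers, the coordinates of $z^{(\ell)}$ are i.i.d. centered Gaussian fields with covariance $A^{(\ell)}$, where
$$A^{(1)}(x,x')=C_b+C_W\langle x,x'\rangle,\qquad A^{(\ell+1)}(x,x')=C_b+\frac{C_W}n\sum_{i=1}^n\sigma(z_i^{(\ell)}(x))\,\sigma(z_i^{(\ell)}(x')).$$
For a covariance kernel $A$, let $z$ be a centered Gaussian field with covariance $A$ and define
$$T(A)(x,x'):=C_b+C_W\,\mathbb E[\sigma(z(x))\sigma(z(x'))].$$
The infinite-width limit of $f$ is the centered Gaussian field $G$ with covariance $K:=T^L(A^{(1)})$.

### 1.4 Main results: the number of queries needed to detect finite width

**Theorem 3.** *The following bounds hold with a constant $C$ depending only on $\sigma,L,C_b,C_W$.*

*(i) If $L=1$, $\sigma$ is measurable and polynomially bounded, and $\mathcal X$ is the unit ball, then $d_N(f,G)\le CN^{3/2}/n$.*

*(ii) If $L\ge1$, $\sigma$ is smooth, $\sigma$ and each of its derivatives are bounded, and $\mathcal X=\mathbb R^d$, then*
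$$d_N(f,G)\le C\,\frac{N^2}{n},\qquad d_N^{\rm na}(f,G)\le C\,\frac{N^{3/2}}n .$$

**Theorem 4.** *Let $\sigma=\tanh$, $C_b=0$, $C_W=1$, $d\ge n$, and let $\mathcal X$ be the unit ball. Fix $L$ and $\varepsilon>0$. Then $d_N(f,G)\to1$ as $n\to\infty$ in each of the following cases:*

*(i) $L=1$ and $N\ge n^{2/3+\varepsilon}$;*

*(ii) $L\ge2$ and $N\ge n^{1/2+\varepsilon}$.*

*In both cases two batches of queries suffice.*

### 1.5 Remarks on Theorems 3 and 4

**Remark 2.** Let $L\ge2$ and $n^{1/2+\varepsilon}\le N=o(n^{2/3})$. Then the tanh network satisfies $d_N^{\rm na}\to0$ and $d_N\to1$. In this range the Gaussian approximation is valid for every fixed design, and it fails after one round of feedback.

**Remark 3.** The role of depth can be described as follows. Average a mixed third derivative of $G$ over base points of squared norm $s$. As a function of $s$, the result lies in a fixed space of dimension at most $L$. At finite width, the fluctuations of the first layer add a term of order $n^{-1/2}$ times the slope of $f$ in one of the probed directions. This term lies outside that space exactly when $L\ge2$. The first batch finds a direction of slope about $\sqrt N$, and the second measures the extra term with precision about $N^{-1/2}$.

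**Remark 4.** We do not remove the factor $n^{\varepsilon}$ in Theorem 4. ReLU is covered by Theorem 3(i) but not by Theorem 3(ii). The tests use inputs of different norms, and we do not determine the threshold for deep networks restricted to the sphere.

### 1.6 Application to sequential Bayesian inference

Regard $f$ and $G$ as priors in a regression with unit Gaussian noise. For every sequential design and every $[0,1]$-valued loss depending on the transcript, the two Bayes risks differ by at most $d_N(f,G)$. Moreover, let $P^f_y$ and $P^G_y$ be the predictive laws of $y_{N+1}$ given $y=(y_1,\dots,y_N)$. The triangle inequality gives, under either prior,
$$\mathbb E\,d_{TV}(P^f_y,P^G_y)\le2\,d_{N+1}(f,G).$$
Theorem 3 therefore justifies using the Gaussian prior in any sequential procedure with $o(n^{2/3})$ steps for shallow networks, and with $o(n^{1/2})$ steps for deep ones.

### 1.7 Literature review

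**Fixed inputs.** Rates of convergence were obtained in [BT24, FHMNP25]. Trevisan [Tre23] proved the rate $1/n$ in Wasserstein distance, and Celli and Peccati [CP25] proved it in total variation. These are the results closest to Theorem 3. Their constants depend on the number of inputs and on the smallest eigenvalue of the limiting covariance. Recent extensions treat general weights [Cel26, GKR26] and tensor programs [AMT26]. In all these bounds the inputs do not depend on the network.

In Section 4 we use a technique of [Tre23, CP25]: a Gaussian density is expanded along a segment of covariances, so that the first-order term is centered and the higher ones are Hermite polynomials. We combine it with Lindeberg's replacement method, which is applied to networks in [GKR26].

**Functional results.** A coupling with $\sup|f-G|\le\delta$ gives $d_N(f,G)\le\delta\sqrt N$. Approximations in function spaces, for which see [EMS21, FHMNP25, WAG26], can thus control adaptive queries. For instance, the uniform rate $n^{-1/8}$ of [FHMNP25] gives the range $N=o(n^{1/4})$ in fixed input dimension. The bounds of Theorem 3 are uniform in the dimension.

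**Query complexity.** Aaronson and Ambainis [AA18] use orthogonalization and martingales to compare two Gaussian laws under adaptive queries. Lindeberg's method with matching moments gives non-adaptive lower bounds in [CDST15]. Building a query from the answers to earlier ones, as our tests do, is a standard attack in adaptive data analysis [DFH+15, BH15]. Bounding the terms of the replacement method one realization at a time gives only $N=o(n^{1/3})$ for $k=3$ and $N=o(n^{1/2})$ for $k=4$ in Theorem 2. The sharp exponents come from Lemma 1.

### 1.8 Structure of the paper

Section 2 collects preliminary facts. Sections 3, 4 and 5 prove Theorems 2, 3 and 4, respectively. The lemmas stated there are proved in the Appendix.

## 2 Preliminaries

### 2.1 Transcripts and innovations

We write $|\cdot|$ for Euclidean, Hilbert and Hilbert–Schmidt norms, and $\phi_\Sigma$ for the $\mathcal N(0,\Sigma)$ density. The relation $J\preceq J'$ means that $J'-J$ is positive semi-definite.

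Fix a strategy. For functions $h$ on $\mathcal X$ and $J$ on $\mathcal X^2$, put $h[y]=(h(x_t))_t$ and $J[y]=(J(x_s,x_t))_{s,t}$, where $x_t=x_t(y)$. Given $F$, the transcript has density $\phi_I(y-F[y])$. Hence, if $F$ is the sum of a deterministic function $g$ and a centered Gaussian field with covariance $K$, the transcript has density
$$p_{g,K}(y)=\phi_{I+K[y]}(y-g[y]).$$
We abbreviate $p_K=p_{0,K}$.

Let $y$ have density $p_{g,K}$, and let $I+K[y]=\Lambda\Lambda^T$ be the Cholesky factorization. The $t$-th row of $\Lambda^{-1}$ depends only on $y_1,\dots,y_{t-1}$. By a triangular change of variables, $\eta:=\Lambda^{-1}(y-g[y])$ is a standard Gaussian vector, and it generates the same filtration as $y$. For a function $h$, set
$$Z^h=\Lambda^{-1}h[y],\qquad M_t^h=\sum_{s\le t}Z_s^h\eta_s,\qquad V_t^h=\sum_{s\le t}(Z^h_s)^2.$$
The sequence $Z^h$ is predictable, and $V_N^h\le|h[y]|^2$.

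Suppose that $h$ is a random field independent of $y$, with $\sup_x\|h(x)\|_q\le B$ for some $q\ge2$. The inequalities of Minkowski and Burkholder–Davis–Gundy then give
$$\|R^h\|_q\le C_qB\sqrt N,\qquad\text{where } R^h:=\max_t|M^h_t|+\sqrt{V^h_N}.\tag{2.1}$$

### 2.2 Hermite martingales

Define polynomials $H_j$ by $e^{\lambda m-\lambda^2v/2}=\sum_j\lambda^jH_j(m,v)/j!$, and put $H_{j,t}=H_j(M_t^h,V_t^h)$. Then $|H_{j,t}|\le C_j(R^h)^j$, and
$$\frac{p_{g+\lambda h,K}}{p_{g,K}}=\mathcal E_\lambda:=e^{\lambda M^h_N-\lambda^2V_N^h/2}=\sum_{j\ge0}\frac{\lambda^j}{j!}H_{j,N}.\tag{2.2}$$
Let $He_i=H_i(\cdot,1)$ be the usual Hermite polynomials. The generating function gives
$$H_{j,t}-H_{j,t-1}=\sum_{i=1}^j\binom ji H_{j-i,t-1}\,(Z^h_t)^i\,He_i(\eta_t).\tag{2.3}$$
In particular, $(H_{j,t})_t$ is a martingale.

### 2.3 Gaussian tools

Let $\sigma$ be as in Theorem 3(ii), let $z$ be a centered Gaussian field with covariance $A$, and put $T_{a,b}(x,x')=\mathbb E[\sigma^{(a)}(z(x))\sigma^{(b)}(z(x'))]$. Along a differentiable path of kernels $A$, Gaussian interpolation gives
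$$\dot T_{a,b}=\dot A(x,x')\,T_{a+1,b+1}+\tfrac12\dot A(x,x)\,T_{a+2,b}+\tfrac12\dot A(x',x')\,T_{a,b+2}.\tag{2.4}$$
With $c_j(x)=\mathbb E\,\sigma^{(j)}(z(x))$, Mehler's formula reads
$$T_{a,a}(x,x')=\sum_{j\ge0}\frac{c_{j+a}(x)\,c_{j+a}(x')}{j!}A(x,x')^j.\tag{2.5}$$

Let $P\ne0$ be a polynomial of degree at most $r$ in Gaussian variables. By hypercontractivity, its $L^q$ norms are comparable, with constants depending only on $r$ and $q$; see [NP12]. The Carbery–Wright inequality [CW01] states that
$$\mathbb P(|P|\le\delta\|P\|_2)\le C_r\,\delta^{1/r}\qquad(\delta>0).\tag{2.6}$$

## 3 Distance between a sum of random fields and its Gaussian limit

In the next two lemmas, $y$ has density $p_{g,K}$ and $h$ is a random field independent of $y$. We write $\mathbb E_h$ for integration over $h$ alone. The first lemma shows that averaging over $h$ saves a factor $\sqrt N$ compared with (2.1), whatever the strategy.

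**Lemma 1.** *If $\sup_x\|h(x)\|_{2j}\le B$ and $\mathbb E[h(x)h(x')]\preceq\beta K(x,x')$, then*
$$\|\mathbb E_hH_{j,N}\|_2\le C_j\,\beta^{1/2}(B^2N)^{(j-1)/2}.$$

**Lemma 2.** *If $\sup_x\|h(x)\|_{2r}\le B$ and $\lambda>0$, then*
$$\mathbb E\Big|\mathcal E_\lambda-\sum_{j<r}\frac{\lambda^j}{j!}H_{j,N}\Big|\le C_r(\lambda^2B^2N)^{r/2}.$$

**Proof of Theorem 2.** Put $\Theta=B^2N$ and $\Delta=\Theta^{(k-1)/2}n^{-(k-2)/2}$. We may assume $\Delta\le1$, which implies $\Theta\le n$. Let $K$ be the covariance of $G$, and let $G_1,\dots,G_n$ be independent copies of $G$. They satisfy the moment assumption with $C_kB$ in place of $B$.

For each $i\le n$, we compare the transcripts of
$$n^{-1/2}(\xi_1+\dots+\xi_{i-1}+h+G_{i+1}+\dots+G_n)$$
for $h=\xi_i$ and for $h=G_i$. Condition on $g=n^{-1/2}\sum_{l<i}\xi_l$, and take $p_{g,(1-i/n)K}$ as the reference density. The two likelihood ratios are of the form $\mathbb E_h\mathcal E_\lambda$, with $\lambda=n^{-1/2}$. We expand them by Lemma 2 with $r=2k-2$.

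The remainders are at most $C(\Theta/n)^{k-1}=C\Delta^2/n$ in $L^1$. The terms of order $j<k$ cancel, because $H_{j,N}$ is a polynomial of degree $j$ in $h[y]$.

Now let $k\le j<r$. If $i<n$, Lemma 1 applies with $\beta=n/(n-i)$ and bounds the term of order $j$ by
$$C\beta^{1/2}\,n^{-j/2}\,\Theta^{(j-1)/2}\le C\Big(\frac n{n-i}\Big)^{1/2}\frac\Delta n .$$
If $i=n$, then (2.1) bounds it by $C(\Theta/n)^{k/2}\le C\Delta$. Since $\sum_{i<n}(n/(n-i))^{1/2}\le2n$, summing over $i$ proves the theorem. ∎

**Proof of Proposition 1.** Let $r=k-1$ and $m=\lfloor(N-1)/r\rfloor$, and let $w_1,\dots,w_r$ be independent standard Gaussian vectors in $\mathbb R^m$. For unit vectors $u,u_1,\dots,u_r$, define
$$\xi(i,u)=\langle w_i,u\rangle,\qquad\xi(u_1,\dots,u_r)=\prod_{i\le r}\langle w_i,u_i\rangle .$$
This field is centered, it has bounded moments, and it is symmetric when $r=3$. Values of the first kind are uncorrelated with values of the second kind.

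Query all the points $(i,e_j)$, and collect the answers in vectors $y^1,\dots,y^r\in\mathbb R^m$. Then query $(u_1,\dots,u_r)$, where $u_i=y^i/|y^i|$. Under $G$, the last answer has law $\mathcal N(0,2)$.

Under $S_n$, the variable $S_n(u_1,\dots,u_r)\prod_i|y^i|$ is a Gaussian polynomial of degree $2r$ with mean $\sqrt n\,(m/\sqrt n)^r$. Also $\mathbb E|y^i|^2=2m$. Since $m^{r/2}n^{-(r-1)/2}\to\infty$, inequality (2.6) shows that the last answer tends to infinity in absolute value, in probability. ∎

## 4 Bounds on the distance between a network and its Gaussian limit

For a function $J$ on $\mathcal X^2$, let $\|J\|_*$ be the infimum of $\sup|u|\cdot\sup|v|$ over all representations $J(x,x')=\langle u(x),v(x')\rangle$ by measurable maps into a separable Hilbert space. Direct sums and tensor products show that $\|\cdot\|_*$ is subadditive and submultiplicative. The functions $J(x,x)$ and $J(x',x')$ have norm at most $\|J\|_*$. Moreover, $\|T_{a,b}\|_*\le\|\sigma^{(a)}\|_\infty\|\sigma^{(b)}\|_\infty$ for every kernel $A$.

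Let $\mathcal L_J=\frac12\sum_{s,t}J(x_s,x_t)\,\partial_s\partial_t$. This operator acts on the argument of $\phi_{I+K[y]}$, with the points $x_t(y)$ frozen. Along a path of kernels, the heat equation gives $\partial_\lambda p_{K_\lambda}=\mathcal L_{\dot K_\lambda}p_{K_\lambda}$.

**Lemma 3.** *For every kernel $K$ and every strategy,*
$$\int|\mathcal L_{J_1}\cdots\mathcal L_{J_r}p_K|\,dy\le C_rN^r\prod_{i\le r}\|J_i\|_*.$$

**Proof of Theorem 3.** Apart from the independent output bias, a shallow network is a normalized sum of $n$ symmetric i.i.d. fields. Part (i) is therefore the case $k=4$ of Theorem 2.

We turn to (ii). The transcript of $f$ has density $\mathbb E\,p_{A^{(L+1)}}$. By telescoping over $\ell\le L$, it suffices to compare $\mathbb E\,p_{T^{L-\ell}(A^{(\ell+1)})}$ with $\mathbb E\,p_{T^{L-\ell+1}(A^{(\ell)})}$.

Condition on the layers preceding $\ell$. The kernels $P_i(x,x')=\sigma(z^{(\ell)}_i(x))\sigma(z_i^{(\ell)}(x'))$ are then i.i.d., and we call their mean $\bar P$. We pass from $T(A^{(\ell)})$ to $A^{(\ell+1)}$ one neuron at a time. Fix $i\le n$, condition on $P_1,\dots,P_{i-1}$, and write $\mathbb E_i$ for integration over the $i$-th neuron. For $\lambda\in[0,1]$, define the kernels
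$$A_\lambda=C_b+\frac{C_W}n\Big(\sum_{j<i}P_j+(n-i+1)\bar P+\lambda(P_i-\bar P)\Big),\qquad K_\lambda=T^{L-\ell}(A_\lambda).$$
We must bound $e_i:=\int|\mathbb E_ip_{K_1}-p_{K_0}|\,dy$.

We have $\|\dot A_\lambda\|_*\le C/n$ and $\ddot A_\lambda=0$. Repeated use of (2.4) gives $\|\partial_\lambda^jK_\lambda\|_*\le Cn^{-j}$ for $1\le j\le3$. Lemma 3 then yields
$$\int|\partial_\lambda^jp_{K_\lambda}|\,dy\le C(N/n)^j,\qquad 1\le j\le3.\tag{4.1}$$

Let $J$ be the image of $P_i$ under the linearization of $T^{L-\ell}$ at $A_0$, as given by (2.4). Then $\dot K_0=\frac{C_W}n(J-\mathbb E_iJ)$, and $K_0$ does not depend on the $i$-th neuron. The first-order term $\mathbb E_i\mathcal L_{\dot K_0}p_{K_0}$ therefore vanishes at every $y$. Taylor's formula and (4.1) give $e_i\le CN^2/n^2$. Summing over $i$ and $\ell$ proves the adaptive bound.

For non-adaptive strategies we need one more fact. Put $\beta_i=n/(n-i+1)$.

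**Lemma 4.** *One can write $J(x,x')=\langle u(x),v(x')\rangle+\langle v(x),u(x')\rangle$, where $|u|,|v|\le C$ and*
$$\mathbb E_i\langle u(x),u(x')\rangle\preceq C\beta_iK_0(x,x').$$

Now let the points $x_t$ be fixed, and expand one order further. By (4.1) and Lemma 3,
$$e_i\le\int|\mathbb E_i\mathcal L^2_{\dot K_0}p_{K_0}|\,dy+\frac{CN}{n^2}+\frac{CN^3}{n^3}.$$
Let $\Lambda$ be the Cholesky factor of $I+K_0[y]$, which no longer depends on $y$. Put $D=\Lambda^{-1}(J-\mathbb E_iJ)[y]\,\Lambda^{-T}$. Then
$$\frac{\mathbb E_i\mathcal L^2_{\dot K_0}p_{K_0}}{p_{K_0}}=\frac{C_W^2}{4n^2}\Big\langle\mathbb E_i[D\otimes D],\frac{\nabla^4\phi_I}{\phi_I}(\eta)\Big\rangle .$$
By orthogonality of Hermite polynomials, the inner product has $L^2$ norm at most $\sqrt{24}\,|\mathbb E_i[D\otimes D]|$.

Let $U$ and $V$ be obtained by applying $\Lambda^{-1}$ to the matrices with rows $u(x_t)$ and $v(x_t)$. Lemma 4 gives $\mathbb E_iUU^T\preceq C\beta_iI$ and $|V|^2\le CN$. For every deterministic symmetric matrix $Q$, it follows that
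$$\mathbb E_i\langle Q,D\rangle^2\le4\,\mathbb E_i\langle QU,V\rangle^2\le CN\beta_i|Q|^2.$$
Apply this with $Q=D'$, an independent copy of $D$, and use $|D'|\le CN$. We obtain
$$|\mathbb E_i[D\otimes D]|^2=\mathbb E\langle D,D'\rangle^2\le C\beta_iN^3.$$
Since $\sum_i\beta_i^{1/2}\le2n$, we get $\sum_ie_i\le C(N^{3/2}/n+N^3/n^2)$. This proves the non-adaptive bound, which is trivial when $N^{3/2}>n$. ∎

## 5 Tests that detect finite width

In this section the assumptions of Theorem 4 are in force. By induction on the layers, $K$ is smooth and invariant under orthogonal transformations of $\mathbb R^d$. In particular, the derivatives of $G$ of a given order, taken in the unit ball along unit vectors, have variances bounded independently of $d$.

### 5.1 Preliminary results

Let $\gamma$ be a standard normal variable, and set
$$\theta(s)=\mathbb E\,\sigma'(\sqrt s\,\gamma),\qquad v(s)=\mathbb E\,\sigma(\sqrt s\,\gamma)^2=1-\theta(s).$$
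These functions are analytic on $(0,\infty)$. They satisfy $\theta'<0<\theta$ and $\mathbb E\,\sigma'''(\sqrt s\,\gamma)=2\theta'(s)$. Let $v_j$ be the $j$-fold iterate of $v$, with $v_0(s)=s$. For $1\le\ell\le L$, define
$$\psi_\ell=\prod_{j=0}^{\ell-1}\theta\circ v_j,\qquad\psi=\psi_L,\qquad\pi_\ell=2\,(\theta'\circ v_{\ell-1})\,\psi_{\ell-1}^3\,\frac{\psi}{\psi_\ell},$$
with $\psi_0=1$.

Write $K(x,x')=\kappa(|x|^2,\langle x,x'\rangle,|x'|^2)$. Since $\sigma$ is odd, (2.5) and induction on the layers give, for $s,s'>0$,
$$\kappa(s,\rho,s')=\psi(s)\psi(s')\,\rho+\frac16\sum_{\ell=1}^L\pi_\ell(s)\pi_\ell(s')\,\rho^3+O(\rho^5).\tag{5.1}$$
Since $\sigma(0)=0$ and $\sigma'(0)=1$, Gaussian integration by parts in each layer gives
$$\partial_{x_j}K(0,x')=\psi(|x'|^2)\,x'_j.\tag{5.2}$$

**Lemma 5.** *If $L\ge2$, there are finitely many $s_a\in(0,1/2)$ and $\nu_a\in\mathbb R$ such that*
$$\sum_a\nu_a\pi_\ell(s_a)=0\quad(1\le\ell\le L),\qquad\sum_a2\nu_a\psi'(s_a)=1.$$

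**Lemma 6.** *In fixed input dimension, every partial derivative of $A^{(L+1)}$ at a fixed pair of points converges in $L^1$ to the corresponding derivative of $K$.*

The last lemma lets us query derivatives instead of values.

**Lemma 7.** *Let $\varepsilon>0$ and $F\in\{f,G\}$. Consider the following experiment, in which all noises are independent standard normal variables.*

1. *One observes $y_j=\partial_jF(0)+\zeta_j$ for $j\le m'$, where $m'\le n$.*
2. *One then observes $O(n)$ values $D^3F(x)[\omega_1,\omega_2,\omega_3]+\zeta$, where $x$ and the $\omega_i$ are functions of $y$ with $|x|\le3/4$ and $|\omega_i|\le\log n$.*

*This experiment can be simulated, up to $o(1)$ in total variation, by two batches of queries in the unit ball, with $O(n^{6\varepsilon})$ queries per observation. The simulation is the same for $f$ and for $G$.*

The directions used below satisfy $\mathbb E|\omega_i|^2\le2$ in both models. The constraint $|\omega_i|\le\log n$ thus fails with probability $o(1)$, and in that case the test stops. Since $\varepsilon$ is arbitrary, it suffices to construct tests in the experiment of Lemma 7, with $\varepsilon$ small.

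### 5.2 Proof of Theorem 4(i)

Let $m=\lceil n^{2/3+\varepsilon}\rceil$ and $m'=3m$. Split $\{1,\dots,3m\}$ into blocks $I_1,I_2,I_3$ of size $m$, and set
$$\omega_i=m^{-1/2}\sum_{j\in I_i}y_je_j,\qquad S=D^3F(0)[\omega_1,\omega_2,\omega_3]+\zeta .$$

Suppose that $F=G$. For distinct $j,k,l$, the derivative $\partial_{jkl}G(0)$ is uncorrelated with every $\partial_iG(0)$, as one sees by reflecting a coordinate in $\{j,k,l\}\setminus\{i\}$. These derivatives are therefore independent of $y$, and $\mathbb ES^2\le C$.

Suppose that $F=f$, and write $a=W^{(2)}$ and $W=W^{(1)}$. Then
$$\partial_jf(0)=n^{-1/2}\sum_ia_iW_{ij},\qquad\partial_{jkl}f(0)=-2n^{-1/2}\sum_ia_iW_{ij}W_{ik}W_{il}.$$
Hence $\mathbb E[y_jy_ky_l\,\partial_{jkl}f(0)]=-6/n$ for distinct indices, and $|\mathbb ES|=6m^{3/2}/n\ge6n^{3\varepsilon/2}$. As $S$ is a Gaussian polynomial of degree at most $10$, inequality (2.6) applies.

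The event $\{|S|>n^\varepsilon\}$ thus has probability tending to $1$ under $f$ and to $0$ under $G$. ∎

### 5.3 Proof of Theorem 4(ii)

Let $m=m'=\lceil n^{1/2+\varepsilon}\rceil$. Choose distinct coordinate vectors $e_1,\dots,e_m,\bar e_1,\dots,\bar e_m,e_*,e_{**}$. With $s_a,\nu_a$ as in Lemma 5, set
$$\omega=m^{-1/2}\sum_{j\le m}y_je_j,\qquad S=\frac1m\sum_{k\le m}\sum_a\nu_a\Big(D^3F(\sqrt{s_a}\,\bar e_k)[\omega,e_*,e_{**}]+\zeta_{k,a}\Big).$$

**The Gaussian field.** Reflecting $e_*$ shows that the variables $D^3G(\sqrt{s_a}\,\bar e_k)[e_j,e_*,e_{**}]$ are jointly independent of $y$. We may therefore treat $\omega$ as fixed.

Let $k\ne k'$. Put $\alpha=\alpha_0\omega+\alpha_1e_*+\alpha_2e_{**}$, and define $\alpha'$ in the same way. Then
$$K(\sqrt s\,\bar e_k+\alpha,\ \sqrt{s'}\,\bar e_{k'}+\alpha')=\kappa\big(s+|\alpha|^2,\ \langle\alpha,\alpha'\rangle,\ s'+|\alpha'|^2\big).$$
Differentiate once in each of the six coefficients, at zero. By (5.1), the covariance of the two corresponding third derivatives of $G$ equals
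$$|\omega|^2\,\partial_\rho^3\kappa(s,0,s')=|\omega|^2\sum_\ell\pi_\ell(s)\pi_\ell(s').$$
Lemma 5 shows that the terms of $S$ with different values of $k$ are uncorrelated. Each has conditional variance at most $C(1+|\omega|^2)$ before division by $m$. Hence $\mathbb ES^2\le C/m$, and
$$\mathbb P(|S|>n^{-1/4})\le Cn^{-\varepsilon}.$$

**The network.** Let $w_j,w_*,w_{**}$ be the images of $e_j,e_*,e_{**}$ under $W^{(1)}$. Let $\mathcal H$ be generated by $W^{(2)},\dots,W^{(L)}$ and the vectors $W^{(1)}\bar e_k$.

Given $\mathcal H$, the statistic $S$ is a polynomial of degree at most $6$ in the remaining Gaussian variables. Indeed, $\partial_jf(0)$ is linear in each of $W^{(L+1)}$ and $w_j$, while $D^3f(\sqrt{s_a}\,\bar e_k)[e_j,e_*,e_{**}]$ is linear in each of $W^{(L+1)},w_j,w_*,w_{**}$.

We bound its conditional second moment from below by correlating it with $Q=n^{-1/2}\langle w_*,w_{**}\rangle$. This variable satisfies $\mathbb E[Q^2|\mathcal H]=1$. For every fixed bilinear form $\mathcal B$,
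$$\mathbb E[\mathcal B(w_*,w_{**})\,Q]=n^{-1/2}\operatorname{tr}\mathcal B=n^{-1/2}\,\mathbb E\,\mathcal B(w_*,w_*).$$
Use this identity and the symmetry in $j$, and then integrate over $W^{(L+1)}$. This gives
$$\mathbb E[SQ\,|\,\mathcal H]=\sqrt{\frac mn}\cdot\frac1m\sum_{k,a}\nu_a\,\mathbb E\Big[\partial_{x_1}\partial_{x_1'}\partial^2_{x_*'}A^{(L+1)}(0,\sqrt{s_a}\,\bar e_k)\,\Big|\,\mathcal H\Big].$$
Each derivative on the right involves only three input coordinates, and its law does not depend on $k$ or $d$. By Lemma 6 and (5.2), it converges in $L^1$ to $2\psi'(s_a)$. Lemma 5 now gives
$$\sqrt{n/m}\;\mathbb E[SQ\,|\,\mathcal H]\to1\quad\text{in }L^1.$$

By the Cauchy–Schwarz inequality, $\mathbb E[S^2|\mathcal H]\ge m/(4n)$ with probability tending to one. Applying (2.6) conditionally on $\mathcal H$, we get
$$\mathbb P(|S|\le n^{-1/4})\le Cn^{-\varepsilon/12}+o(1).$$
The event $\{|S|>n^{-1/4}\}$ therefore separates the two models. ∎

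## 6 Appendix

### 6.1 Proofs of the results in Section 3

**Proof of Lemma 1.** Write $Z=Z^h$. For every $y$,
$$\mathbb E_h[ZZ^T]\preceq\beta\,\Lambda^{-1}K[y]\Lambda^{-T}\preceq\beta I.$$
It follows that $\mathbb E_hZ_t^2\le\beta$. It also follows that every square-integrable function $\Xi$ of $h$ satisfies Bessel's inequality
$$\sum_t(\mathbb E_h[\Xi Z_t])^2\le\beta\,\mathbb E_h\Xi^2.\tag{6.1}$$
Integrate (2.3) over $h$. The coefficients of $He_i(\eta_t)$ are predictable, so orthogonality gives
$$\|\mathbb E_hH_{j,N}\|_2^2=\sum_{i=1}^j\binom ji^2i!\ \sum_t\mathbb E\big(\mathbb E_h[H_{j-i,t-1}Z_t^i]\big)^2 .$$

Consider first $i=1$. Since $H_{j-1,\cdot}$ is a martingale and $Z_t$ is predictable,
$$\mathbb E_h[H_{j-1,t-1}Z_t]=\mathbb E\big[\mathbb E_h[H_{j-1,N}Z_t]\,\big|\,y_1,\dots,y_{t-1}\big].$$
The variable $H_{j-1,N}$ is the same for all $t$. Jensen's inequality and (6.1) therefore bound the sum over $t$ by $\beta\,\mathbb EH^2_{j-1,N}$.

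For $i\ge2$, the Cauchy–Schwarz inequality gives
$$(\mathbb E_h[H_{j-i,t-1}Z_t^i])^2\le\beta\,\mathbb E_h[H^2_{j-i,t-1}Z_t^{2i-2}],$$
and we have $\sum_tZ_t^{2i-2}\le(V^h_N)^{i-1}$.

In both cases the sum over $t$ is at most $C_j\beta\,\mathbb E(R^h)^{2j-2}$. We conclude by (2.1). ∎

**Proof of Lemma 2.** Let $\Gamma$ be the difference to be estimated, and write $M=M^h_N$, $V=V_N^h$ and $R=R^h$. Since $\mathbb E\Gamma=0$, we have $\mathbb E|\Gamma|=2\,\mathbb E\Gamma^-$.

On $\{\lambda^2V>1\}$ we have $\lambda R>1$. As $\mathcal E_\lambda\ge0$, it follows that $\Gamma^-\le C(\lambda R)^r$ on this event.

On $\{\lambda^2V\le1\}$ we use Taylor's formula. For $0\le\mu\le\lambda$,
$$|\partial_\mu^r\mathcal E_\mu|=|H_r(M-\mu V,V)|\,\mathcal E_\mu\le CR^r\mathcal E_\mu,\qquad\mathcal E_\mu^2\le e\,\mathcal E_{2\mu}.$$
Since $\mathbb E\,\mathcal E_{2\mu}=1$, this event contributes at most $C\lambda^r\|R^r\|_2$. Estimate (2.1) finishes the proof. ∎

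### 6.2 Proofs of the results in Section 4

**Proof of Lemma 3.** By homogeneity, we may assume that $J_i(x,x')=\langle u_i(x),v_i(x')\rangle$ with $|u_i|,|v_i|\le1$. Let $h_{2i-1}$ and $h_{2i}$ be the images of $u_i$ and $v_i$ under an isonormal Gaussian process. Take these processes independent of each other and of $y$. Then $J_i(x,x')=\mathbb E[h_{2i-1}(x)h_{2i}(x')]$, and hence
$$\mathcal L_{J_1}\cdots\mathcal L_{J_r}p_K=2^{-r}\,\mathbb E_h\Big[\partial_{\lambda_1}\cdots\partial_{\lambda_{2r}}\,p_{\sum_i\lambda_ih_i,\,K}\Big|_{\lambda=0}\Big].$$
By (2.2), the derivative divided by $p_K$ is a signed sum of products of factors $M_N^{h_i}$ and $\langle Z^{h_i},Z^{h_j}\rangle$. Every index appears exactly once in each product. The ratio is thus at most $C_r\prod_{i\le2r}R^{h_i}$ in absolute value. Hölder's inequality and (2.1) give the result. ∎

**Proof of Lemma 4.** For $P_i$ itself, take $u=\sigma(z_i^{(\ell)})$ and $v=u/2$. The required domination holds with $A_0$ in place of $K_0$, because $C_W\bar P\preceq\beta_iA_0$.

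It remains to show that such a representation is preserved by one application of the linearized map $T$. Suppose that $J$ has such a representation relative to a bounded kernel $A$ that does not depend on the $i$-th neuron. Write $A(x,x')=\langle a(x),a(x')\rangle$, and let $z$ and $c_j$ be as in Section 2.3. Regard $\sigma(z(x))$ and $\sigma''(z(x))$ as vectors in $L^2$, and define
$$\tilde u=\Big(\bigoplus_{j\ge1}\frac{c_j}{\sqrt{j!}}\,u\otimes a^{\otimes(j-1)}\Big)\oplus\sigma(z),$$
$$\tilde v=C_W\Big[\Big(\bigoplus_{j\ge1}\frac{j\,c_j}{\sqrt{j!}}\,v\otimes a^{\otimes(j-1)}\Big)\oplus\tfrac12J(x,x)\,\sigma''(z)\Big].$$
By (2.4) and (2.5), the image of $J$ equals $\langle\tilde u(x),\tilde v(x')\rangle+\langle\tilde v(x),\tilde u(x')\rangle$.

Both maps are bounded, since $J(x,x)$ is bounded and
$$\sum_{j\ge1}\frac{j^2c_j(x)^2}{j!}A(x,x)^{j-1}=T_{1,1}(x,x)+A(x,x)\,T_{2,2}(x,x)\le C.$$
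Finally, the Schur product theorem and (2.5) give
$$\mathbb E_i\langle\tilde u(x),\tilde u(x')\rangle\preceq(C\beta_i+1)\,T_{0,0}\preceq C'\beta_i\,T(A).$$
Iterating $L-\ell$ times proves the lemma. ∎

### 6.3 Proofs of the results in Section 5

**Proof of Lemma 5.** By linear duality, it suffices to show that $\psi'$ is not a linear combination of $\pi_1,\dots,\pi_L$ on $(0,1/2)$. Suppose that $\psi'=\sum_\ell c_\ell\pi_\ell$ there. By analyticity, the identity holds on $(0,\infty)$.

We use the variable $u=\theta(s)$, which decreases to $0$ as $s\to\infty$. For $j\ge1$ we have $v_j(s)=v_{j-1}(1-u)$, which is analytic in $u$ near $0$. Hence
$$\psi=u\,\Pi(u),\qquad\pi_1=2\theta'(s)\,\Pi(u),$$
where $\Pi$ is analytic near $0$. The functions $\pi_2,\dots,\pi_L$ are also analytic in $u$ near $0$. Clearly $\Pi(0)>0$, and $\Pi'(0)>0$ because $L\ge2$ and $\theta'<0<v'$. The identity becomes
$$\theta'(s)\,\big[(1-2c_1)\Pi(u)+u\,\Pi'(u)\big]=\sum_{\ell\ge2}c_\ell\pi_\ell .$$
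The bracket is not identically zero, so neither is the right-hand side. Thus $ds/du$ is meromorphic at $u=0$. Integrating, we obtain
$$s=\mathcal R(u)+c\log u\qquad\text{for small }u>0,$$
where $\mathcal R$ is meromorphic at $0$.

On the other hand, with $t=s^{-1/2}$,
$$u=\vartheta(t):=\frac t{\sqrt{2\pi}}\int_{\mathbb R}\operatorname{sech}^2(z)\,e^{-t^2z^2/2}\,dz .$$
The function $\vartheta$ is smooth on $\mathbb R$, with $\vartheta(0)=0$ and $\vartheta'(0)>0$. Therefore
$$(u/t)^2=u^2\mathcal R(u)+c\,u^2\log u$$
extends to a smooth function of $u$ that is positive at $0$. This forces $u^2\mathcal R(u)$ to be analytic at $0$, and then $c=0$. It follows that $t$ is an analytic function of $u$, so the Taylor series of $\vartheta$ at $0$ has positive radius of convergence.

However, $\operatorname{sech}^2z\ge e^{-2|z|}$. The coefficient of $t^{2j+1}$ in that series therefore has modulus at least $(2\pi)^{-1/2}(2j)!/(8^jj!)$, and the radius of convergence is zero. This is a contradiction. ∎

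**Proof of Lemma 6.** This is a weak form of the estimates in [Han24], and we include the short argument. Consider all derivatives up to a fixed order at the two given points. Given the earlier layers, those of the neurons $z_i^{(\ell)}$ form i.i.d. Gaussian vectors, whose covariance consists of derivatives of $A^{(\ell)}$. The derivatives of $A^{(\ell+1)}$ are averages of $n$ continuous, polynomially bounded functions of these vectors.

By induction, all their moments are bounded uniformly in $n$, and their conditional variances are $O(1/n)$ in mean. Their conditional means are continuous functions of the derivatives of $A^{(\ell)}$. Convergence in probability thus passes from one layer to the next, and the moment bounds upgrade it to convergence in $L^1$. ∎

**Proof of Lemma 7.** We first show that, for every $r\ge1$ and all functions $x,\omega$ of $y$ with $|x|,|\omega|\le1$,
$$\mathbb E\,|D^rF(x)[\omega,\dots,\omega]|\le C_r\sqrt n.\tag{6.2}$$

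Let $F=G$. A derivative at a fixed point and in a fixed direction has bounded variance, and $\operatorname{Cov}(y)\succeq I$. Its conditional second moment given $y$ is therefore at most $C_r(1+|y|^2)$. Since $\mathbb E|y|^2=2m'\le2n$, this gives (6.2).

Let $F=f$. The gradient $\nabla f(0)$ is the transpose of $n^{-L/2}W^{(L+1)}\cdots W^{(1)}$. For any row $w$ of $W^{(\ell)}$ with $\ell\le L$, we can thus write
$$y=y^\circ+Bw+\zeta,$$
where $y^\circ$ and the matrix $B$ depend only on the other weights.

The $n$ terms $Bw$ associated with the rows of $W^{(\ell)}$ are orthogonal and identically distributed, and their sum is $(\partial_jf(0))_{j\le m'}$. Hence $\mathbb E|B|^2=m'/n\le1$. By hypercontractivity, all moments of $|B|$ are bounded.

Given $y$ and the other weights, $w$ has law $\mathcal N(\mu,\Sigma)$, with $\Sigma=(I+B^TB)^{-1}\preceq I$. Given only the other weights, $\mu$ has law $\mathcal N(0,I-\Sigma)$, and $\operatorname{tr}(I-\Sigma)\le|B|^2$. So $|\mu|$ has bounded moments. Consequently, every vector $b$ determined by $y$ and the other weights satisfies
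$$\|\langle w,b\rangle\|_q\le C_q\big\|\,|b|\,\big\|_{2q}\qquad(q\ge1).$$

Let $\partial$ denote differentiation at $x$ in the direction $\omega$. Apply the last bound with $b=\omega$ in the first layer, and with $b=n^{-1/2}\partial^j\sigma(z^{(\ell)})$ in layer $\ell+1$. By induction, $\partial^jz_i^{(\ell)}$ has bounded moments for all $j\ge1$ and $\ell\le L$. Finally,
$$|\partial^rf|\le|W^{(L+1)}|\cdot|n^{-1/2}\partial^r\sigma(z^{(L)})|,$$
which proves (6.2).

We now construct the simulation. Fix $r>3$. Choose finitely many $t_i\in\mathbb R^3$ and $c_i\in\mathbb R$ such that $\sum_ic_iP(t_i)=\partial_1\partial_2\partial_3P(0)$ for all polynomials $P$ of degree less than $r$. With $\delta=n^{-\varepsilon}$, approximate $D^3F(x)[\omega_1,\omega_2,\omega_3]$ by
$$\delta^{-3}\sum_ic_i\,F\big(x+\delta(t_{i1}\omega_1+t_{i2}\omega_2+t_{i3}\omega_3)\big).$$
For large $n$, these points lie in the unit ball. Taylor's formula with integral remainder and (6.2) bound the expected absolute error by $C_r\delta^{r-3}\sqrt n\,(\log n)^r$. This is $O(n^{-2})$ if $r$ is large enough. First derivatives at $0$ are treated in the same way.

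Repeat each query $O(\delta^{-6})$ times and average the answers. The noise in the estimate is then Gaussian with variance at most $1$, and we add independent noise to make the variance exactly $1$. Two normal laws of unit variance are within total variation distance equal to the difference of their means. Conditionally on $F$, couple the simulated and ideal experiments one batch after the other. They differ with probability at most the expected sum of the errors along the ideal experiment, which is $O(n\cdot n^{-2})$. ∎
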